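# Advection makes the directed percolation transition discontinuous: location and height of the jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional Langevin equation of directed percolation (DP) with an advective velocity and two no-flux walls, for which simulations have indicated a discontinuous transition. We prove that, at every noise strength below the DP critical value, the quasi-stationary density of a long system converges to a step function of the velocity. The step lies exactly at the speed of the noisy front, and its height is the full stationary density of DP without advection. Below the step, the quasi-stationary lifetime is exponentially long in the system size. Above it, this lifetime and the total mass stay bounded, and the density decays exponentially away from the downstream wall.

---

Directed percolation (DP) is the standard universality class for transitions into an absorbing state, and its order parameter vanishes continuously [1]. In an infinite system a uniform flow changes nothing, since it disappears in a moving frame. Walls remove this freedom. The simplest setting in which to ask what then happens is

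$$\partial_t\rho=D\partial_{xx}\rho+v\partial_x\rho+a\rho-b\rho^2+\Gamma\sqrt{\rho}\,\eta ,\tag{1}$$

on $0\le x\le L$, with $D\partial_x\rho+v\rho=0$ at both ends. Here $\eta$ is unit space-time white noise in the Itô sense, and $v\ge0$ carries the population towards $x=0$. Without noise, the mean density drops abruptly when $v$ exceeds the Fisher speed $2\sqrt{Da}$ [2].

Barrett-Freeman, Evans, Marenduzzo and Tailleur [3] simulated eq. (1) and concluded, from the crossing of order parameter curves, that the transition is also discontinuous in the presence of noise. Their phase boundary was numerical. Costa, Blythe and Evans [4] studied a contact process with an active wall by simulation and mean-field theory, viewing the flow as a shear of the DP cone. Rigorous results exist for the nearest-neighbour asymmetric contact process, where the edge speed governs a second critical point that separates short from exponentially long lifetimes [5]. They also exist for eq. (1) on the infinite line [6–9], and for quasi-stationary states with Wright–Fisher noise on a circle [10]. The lattice arguments use couplings at the edge of the population which fail for eq. (1) [9]. To our knowledge, neither the discontinuity nor its location has been established for this equation.

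Here we prove the discontinuity throughout the active range of the noise, and identify both its position and its size. Two difficulties have to be overcome. The front speed is defined by an infinite population, so we must show that a finite one can travel as fast. We must also show that neither wall can hold a population once the flow exceeds that speed.

We measure velocities in units of $(Db\Gamma^2)^{1/3}$ and densities in units of $(\Gamma^4/bD)^{1/3}$, and rescale $x$ and $t$ accordingly. Equation (1) becomes

$$\partial_tu=u_{xx}+vu_x+\theta u-u^2+\sqrt u\,\eta,\qquad \theta=\frac{aD^{1/3}}{(b\Gamma^2)^{2/3}} .\tag{2}$$

Write $\langle f,g\rangle=\int fg\,dx$, and let $R_t$ be the right edge of the support of $u_t$. On the line, let $q(f)$ be the probability that the solution started from $f$ dies out. We use three published results for the line at $v=0$.

1. There is $\theta_c\in(0,\infty)$ such that compactly supported populations die out for $\theta<\theta_c$ and survive with positive probability for $\theta>\theta_c$ [6]. We assume $\theta>\theta_c$ from now on.
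2. There is a translation-invariant stationary law $\mu$, giving no weight to the empty state, with $E_\mu e^{-2\langle u,g\rangle}=q(g)$ for compactly supported $g$ [8]. We call its mean density $\rho_*(\theta)>0$.
3. There is $B(\theta)>0$ such that $R_t/t\to B$ in probability for the initial profile $\psi(x)=\min(1,\max(-x,0))$. Moreover, there is a front $R^*_t$ that stochastically dominates $R_t$ for every initial condition supported in $(-\infty,0]$, and $R_t^*/t\to B$ in $L^1$ [9].

As in [3], the order parameter is the quasi-stationary average of $m=M/L$, where $M$ is the total mass. A quasi-stationary state is a law $\nu_L$ on non-zero profiles such that

$$P_{\nu_L}(u_t\in\cdot\,,\ u_t\ne0)=e^{-\gamma_Lt}\,\nu_L(\cdot).\tag{3}$$

Its mean lifetime is $1/\gamma_L$. We call $[j,j+1)$ cell $j$ and write $m_j$ for its mass. Positive constants $c,C$ may depend on $\theta$ and $v$, but never on $L$.

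**Theorem.** *Let $\theta>\theta_c$. Quasi-stationary states exist for all large $L$, and every choice of them satisfies*

$$\lim_{L\to\infty}E_{\nu_L}m=\begin{cases}\rho_*(\theta), & 0\le v<B(\theta),\\ 0,& v>B(\theta).\end{cases}\tag{4}$$

*If $v<B$, then $\gamma_L\le e^{-cL}$, and $\nu_L$ converges locally to $\mu$ around any points whose distance to the walls diverges. If $v>B$, then*

$$c\le\gamma_L\le C,\qquad E_{\nu_L}M\le C,\qquad E_{\nu_L}m_j\le Ce^{-cj}\quad(j\le L-C).\tag{5}$$

We begin with the general properties of eq. (2) that the proof needs. Initial data are non-negative, bounded and measurable. Solutions are unique in law, strong Markov, continuous at positive times, and can be coupled monotonically in their initial data [6–8,11]. The proofs of these facts are unchanged on an interval.

Let $u$ start from $f$. Let $\hat u$ be an independent solution started from $g$, with $v$ replaced by $-v$ and with $\hat u_x=0$ at the walls. By self-duality [8], the *connection probability*

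$$\Pi_t(f,g)=1-E\,e^{-2\langle u_s,\hat u_{t-s}\rangle}\tag{6}$$

does not depend on $s\in[0,t]$. The boundary condition on $\hat u$ is the one that cancels the boundary terms in the duality computation. Taking $s=0$ shows that $\Pi_t$ is increasing and subadditive in $f$. Taking $g=n1_I$ with $n\to\infty$ shows the same for the probability that $u_t$ has mass in $I$.

On the line, increasing functions of $u_t$ are positively correlated. This holds for the long-range contact process [12] and passes to its scaling limit, eq. (2) [13]. With duality it gives $q(f+g)\ge q(f)q(g)$.

A *thinning* is a solution from which mass is discarded at stopping times. By monotonicity it is stochastically dominated by the solution itself. Thinnings confined to disjoint intervals can be run independently, and their sum is again a thinning. A thinning that stays away from the walls does not feel them.

The first two estimates come from one inequality. For $\varphi(t,x)\ge0$ with $\varphi_x(t,0)\le0\le\varphi_x(t,L)$, put

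$$\mathcal A\varphi=\varphi_t+\varphi_{xx}-v\varphi_x+\theta\varphi-\varphi^2 .$$

By Itô's formula, the drift of $e^{-2\langle u,\varphi\rangle}$ is at least $-2e^{-2\langle u,\varphi\rangle}\int(u\mathcal A\varphi-u^2\varphi)\,dx$. Maximising the integrand over $u\ge0$ gives, for stopping times $\sigma\le T$,

$$E\,e^{-2\langle u_\sigma,\varphi_\sigma\rangle}\ge\exp\Big(-2\langle f,\varphi_0\rangle-\frac12\int_0^T\!\!\int\frac{(\mathcal A\varphi)_+^2}{\varphi}\,dx\,dt\Big).\tag{7}$$

We use test functions that blow up, as is customary for superprocesses [14].

**(A)** *If $f$ vanishes to the right of $r$, then*

$$P(R_t>r+d\text{ for some }t\le T)\le Ce^{\Lambda T-d},\qquad \Lambda=1+\theta+\tfrac32|v| .$$

*The mirror statement holds for the left edge. On the line, for $d\ge2$, the bound may be multiplied by the mass of $f$.*

To see this, let $\Psi(z)=c_1/\sinh^2(z/2)$ with $c_1=(3+|v|)/2$. Then $\Psi''=\Psi+3\Psi^2/(2c_1)$ and $|\Psi'|\le 3\Psi/2+\Psi^2/(2c_1)$. Hence $\varphi=e^{\Lambda(T-t)}\Psi(r+d-x)$ satisfies $\mathcal A\varphi\le0$. For $n\ge\theta$ so does $\min(\varphi,n)$, extended by $n$ beyond $r+d$, because its kink has the favourable sign.

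Take $d\ge2$ and multiply this function by $\chi(x-r)^4$, where $\chi$ rises smoothly from 0 to 1 on $[0,1]$. The first term in the exponent of (7) then vanishes. The second comes only from $r<x<r+1$ and is at most $Ce^{\Lambda T-d}$. Stop when the mass beyond $r+d$ reaches $\varepsilon$, and let $n\to\infty$ and then $\varepsilon\to0$. For the last assertion, omit $\chi$.

Since saturation limits the benefit of concentrated mass, we measure a profile by its *size*

$$N(f)=\sum_j\min(1,m_j),\qquad N(f;I)=N(f1_I).$$

Shifting the cells changes $N$ by at most a factor of two, which will never matter.

**(B)** *We have $P_f(u_1=0)\ge e^{-CN(f)}$. If each end of an interval $I$ is a wall or is at least 3 away from the walls, then*

$$P_f(u_1=0\text{ on }I)\ge e^{-CN(f;I^+)-C},$$

*where $I^+$ is $I$ enlarged by 3 on each side.*

Let $\Delta(x)$ be the distance to $I$, and take

$$\varphi=\frac{c_2\,\chi(t,x)^4}{1-t+\Delta(x)^2}.$$

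The cutoff $\chi$ has bounded derivatives and is flat at the walls. It vanishes for $\Delta\ge2$, and at $t=0$ it vanishes on the cells with $m_j\ge1$. It equals one for $\Delta\le1$, except at times $t<1/2$ within distance one of those cells.

Where $\chi=1$, the linear terms of $\mathcal A\varphi$ are at most $C\varphi^2/c_2$, so $\mathcal A\varphi\le0$ for large $c_2$. Elsewhere the denominator is at least $1/2$, and $(\mathcal A\varphi)_+^2/\varphi$ is bounded. The exponent in (7) is therefore at least $-CN(f;I^+)-C$. Now let $t\uparrow1$. When $I$ is the whole system there is no spatial edge to cut off, and the additive constant is absent.

In particular, $e^{-CK}P(0<N(u_s)\le K)$ is at most the probability of dying between times $s$ and $s+1$. Thus, for every $K$,

$$P(0<N(u_s)\le K)\longrightarrow0\qquad(s\to\infty).\tag{8}$$

**(C)** *For every initial condition, $E\,m_j(u_1)^2\le C$.*

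Take a smooth cutoff $\chi$ equal to one on cell $j$ and flat at the walls, and let $X=\langle u,\chi^4\rangle$. Young's inequality bounds the drift of $X$ by $C-\frac12\langle u^2,\chi^4\rangle\le C-cX^2$. Its quadratic variation grows at rate at most $X$. So $\frac{d}{dt}EX^2\le C-c(EX^2)^{3/2}$, which gives a bound at $t=1$ independent of the initial value.

Given a bounded, compactly supported $F\ge0$, we say that $u$ *contains a seed at $y$* if $u\ge F(\cdot-y)$.

**(D)** *Fix $F$ and $s_1\ge1$. There are $c,A>0$ such that, for $s\in[1,s_1]$ and each cell $j$ in $[A,L-A]$, the profile $u_s$ contains a seed at $j$ with probability at least $c\min(1,m_j(f))$. The probability that this happens at none of the cells where $f$ has mass is at most $e^{-cN(f;[A,L-A])}$. The same holds on the line, and for $\hat u$.*

First start on the line from a mass $p\le1$ in cell 0. Comparison with super-Brownian motion, obtained by dropping $-u^2$, gives for $t\le1$

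$$EM_t^2\le Cp,\qquad P(M_t>0)\le Cp/t,\qquad E\!\int u_t^2\le Cp/\sqrt t .$$

Hence $EM_{t_0}\ge p/2$ at a small fixed time $t_0\le1/2$. Since $(u-H)_+\le u^2/(4H)$, the variable $Y=\int\min(u_{t_0},H)$ has $EY\ge p/4$ for large $H$. Also

$$EY\le c_0P(M_{t_0}>0)+\big(EM_{t_0}^2\;P(Y>c_0)\big)^{1/2},$$

so $P(Y>c_0)\ge cp$ for small $c_0$. By (A), this bound persists if we also require confinement to a large fixed interval.

Restart from $\min(u_{t_0},H)$. For super-Brownian motion with growth rate $\theta'\to\infty$, the field $e^{-\theta't}u_t$ converges in probability, locally uniformly, to the advected heat flow of its initial value. So for a large fixed $\theta'$ the seed is present at time $s$ with probability at least $1/2$. By Dawson's Girsanov formula [15], the entropy of that process relative to ours is $\frac12E\iint u(\theta'-\theta+u)^2$, which is bounded uniformly over these initial data. Our process therefore produces the seed with probability bounded below. By (A), it can be required to stay within a large distance $A$.

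For general $f$, cut each cell mass down to at most one. Keep only the class of cells modulo $2A+2$ that has the largest size, and run the confined thinnings independently. This proves (D).

The Girsanov formula also shows that any $f\ne0$ puts mass in any given cell at time 1 with positive probability. By (3) and (D), $\nu_L$ therefore gives positive weight to any fixed seed in the middle of a long system. Applying (D) repeatedly, with $F$ the indicator of a cell, gives survival to time $n$ with probability at least $c^n$. Together with (C), this yields

$$\gamma_L\le C,\qquad E_{\nu_L}m_j^2\le C .\tag{9}$$

We next reduce long-range connections to an event in a finite box. Say that the *block property* holds at velocity $v$ if there is $\kappa$ such that, for every $\varepsilon_0>0$, there are $F\ne0$, $\ell$ and $T$ with the following property. For each $y\in[-\ell,\ell]$ and each sign, the solution on the line started from $F(\cdot-y)$ has a thinning which, with probability at least $1-\varepsilon_0$, stays in $(-\kappa\ell,\kappa\ell)$ and at time $T$ contains a seed at a point of $\pm2\ell+[-\ell,\ell]$.

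**(E)** *If the block property holds at $v$, there are $c,C_0>0$ with the following property. For each $\varepsilon>0$ there are $K,A$ such that $\Pi_t(f,g)\ge1-\varepsilon$ whenever $L$ is large, $C_0L\le t\le e^{cL}$, and both $f$ and $g$ have size at least $K$ in $[A,L-A]$. This is true with walls and also on the line.*

We use the contour argument of oriented percolation [16]. Choose $s\in[1,1+T]$ so that $t=s+n_1T+1$ with $n_1$ an integer. Call a site $(i,n)$, with $i+n$ even, *wet* if $u_{s+nT}$ contains a seed at a point of $2\ell i+[-\ell,\ell]$. Call a bond from $(i,n)$ to $(i\pm1,n+1)$ *broken* if its lower end is wet and its upper end is not.

Bonds in one row whose lower ends are more than $\kappa$ apart can be served by independent thinnings. Conditioning row by row, any $p$ given bonds further than $\kappa$ from the walls are all broken with probability at most $\varepsilon_0^{p/\kappa'}$, where $\kappa'$ depends only on $\kappa$. Fix $\varepsilon_0$ so that $3\varepsilon_0^{1/(4\kappa')}\le e^{-1}$. This fixes $F,\ell,T$ independently of $\varepsilon$.

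Let $k$ and $H$ be large. Apply (D) to $u$ and $\hat u$ with sufficiently long and high seeds. If $K$ and $A$ are large, then with probability close to one:

- all sites of row 0 within distance $k$ of some point $x_0$ are wet;
- $\hat u_1\ge H$ on the support of every seed that could make wet a site within distance $k$ of some point $x_1$.

Both points can be taken further than $k+\kappa+1$ from the walls, in lattice units. Condition on $u_s$ and $\hat u_1$.

Let $W=L/(2\ell)$, and choose $C_0$ so that $n_1\ge4W$. Consider the tube $|i-x(n)|\le h(n)$, where

$$h(n)=\min\big(k+n/4,\ k+(n_1-n)/4,\ W/4\big).$$

Its centre $x(n)$ moves with slope $1/4$ from $x_0$ to $W/2$, waits there, and then moves with slope $1/4$ to $x_1$. The tube stays further than $\kappa$ from the walls.

If its last row has no wet site, a self-avoiding dual path crosses the tube from left to right, and each of its rightward steps crosses a broken bond. Suppose the path starts at height $n$ and has $p$ steps. The sides of the tube have slope at most $1/2$, so the path moves right by at least $2h(n)-p/2-4$. For large $k$ this forces $p\ge h(n)$ and at least $p/4$ rightward steps. The probability of such a path is therefore at most

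$$C\sum_{n\le n_1}\ \sum_{p\ge h(n)}3^p\varepsilon_0^{p/(4\kappa')}\le C\big(e^{-k}+n_1e^{-W/4}\big).$$

This is small for $t\le e^{cL}$. A wet site in the last row gives $\langle u_{t-1},\hat u_1\rangle\ge H\int F$, so (6) proves (E). No thinning used here touches a wall, so the same bound holds on the line.

A connection probability can be converted back into a size. Suppose $\Pi_t(f,g)\ge1-\varepsilon$ whenever $g$ is the indicator of $K$ consecutive cells in $I$, and let $I$ contain $2K'$ disjoint such groups. Each group has mass below one with probability at most $e^2\varepsilon$. By Markov's inequality,

$$P_f\big(N(u_t;I)\ge K'\big)\ge1-15\varepsilon .\tag{10}$$

We now establish the block property, starting without flow. This step adapts the box argument of Bezuidenhout and Grimmett [17]. Removing mass only at integer times spares us a discussion of boundary fluxes.

**(F)** *The block property holds at $v=0$.*

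Fix a small $\varepsilon$. Since $\mu$ gives no weight to the empty state, there is an even, compactly supported $F$ with $q(F)<\varepsilon^4$. Choose $K$ with $e^{-cK}<\varepsilon$, where $c$ is the constant of (D) for this $F$. By (8), there is an integer $s_0\ge1$ such that the solution from $F$ has $P(N(u_s)\le2K)<2\varepsilon^4$ for all $s\ge s_0$.

Take a large integer $\ell$. Start from $F$, and at each integer time $n$ remove the mass outside $[-\ell,\ell]$. Call what remains $\xi_n$, and call the parts removed on the right and left $E_n^+$ and $E_n^-$. Let $T$ be the first integer $s\ge s_0$ with

$$P(N(\xi_s)\le2K)>2\varepsilon^2 .$$

Then $T\to\infty$ as $\ell\to\infty$. By (B), each step kills $\xi$ with probability at least $e^{-C\ell}$, so $T\le e^{C'\ell}$. By (A) there is then an integer $\kappa_1$, independent of $\varepsilon$, such that with probability $1-o(1)$ none of the first $T+1$ steps overshoots the truncation interval by $(\kappa_1-1)\ell$. Here $o(1)$ refers to $\ell\to\infty$.

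Put $S^\pm=\sum_{n\le T}N(E_n^\pm)$ and $S=N(\xi_T)+S^++S^-$. Since $q(u_t)$ is a martingale and $q(f+g)\ge q(f)q(g)$, the process

$$q(\xi_n)\prod_{i\le n}q(E_i^+)\,q(E_i^-)$$

is a supermartingale. By (B), its value at time $T$ is at least $e^{-CS}$. Hence

$$P(S=0)+e^{-4CK}P(0<S\le4K)\le q(F).$$

A population that dies has bounded lifetime and range, so $P(S=0)\to q(F)$. Thus $P(S\le4K)<2\varepsilon^4$ for large $\ell$.

The truncated chain has a monotone kernel with positive correlations, so its whole trajectory has positive correlations. With reflection symmetry, this gives

$$P(N(\xi_T)\le2K)\,P(S^+\le K)^2\le P(S\le4K).$$

It also gives $P(N(\xi_s;[0,\ell])\le K)^2\le P(N(\xi_s)\le2K)$. By the definition of $T$,

$$P(S^+\le K)\le\varepsilon,\qquad P\big(N(\xi_s;[0,\ell])\le K\big)\le\sqrt2\,\varepsilon\quad(s_0\le s<T).\tag{11}$$

These bounds provide two moves from a seed at 0, each with a mirror image.

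- *Holding.* For any prescribed integer duration in $[s_0+1,T]$, the second bound and (D) produce a seed in $[0,\ell]$.
- *Advancing.* Run the chain truncated at $\pm\kappa_1\ell$, coupled above $\xi$. Given the past, it produces a seed in $[\ell,\kappa_1\ell]$ at time $n+1$ with probability at least $1-\exp(-cN(E_n^+;[\ell,\kappa_1\ell]))$. The indicator of having no such seed up to time $n+1$, multiplied by $\exp\big(c\sum_{i\le n}N(E_i^+;[\ell,\kappa_1\ell])\big)$, is therefore a supermartingale. With the first bound in (11), a seed appears by time $T+1$ except with probability $\varepsilon+e^{-cK}+o(1)$.

For large $\ell$, each move succeeds and stays within distance $2\kappa_1\ell$ with probability at least $1-3\varepsilon$. After a move we discard everything but the new seed.

One advance followed by two holds can be given total duration exactly $T+2s_0+3$, once $T\ge2s_0+1$. This composite step moves the seed in a chosen direction by a distance between $\ell$ and $\ell_1=(\kappa_1+2)\ell$.

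Start in $[-\ell_1,\ell_1]$ and always step towards the chosen target $\pm2\ell_1$. After $2(\kappa_1+2)$ steps the seed is within $\ell_1$ of the target, and the thinning has stayed in $(-5\ell_1,5\ell_1)$. The failure probability is at most $18(\kappa_1+2)\varepsilon$. This proves (F), with $\kappa=5$.

The spreading speed supplied by (F) may be very small, and we must raise it to $B$. Still on the line at $v=0$, call a velocity $w$ *attainable* if there is $\alpha>0$ with the following property. For every $\varepsilon>0$ there is $K$ such that, for all large $T$, we have $\Pi_T(f,g)\ge1-\varepsilon$ whenever

$$N(f;[-\alpha T,\alpha T])\ge K,\qquad N(g;\,wT+[-\alpha T,\alpha T])\ge K .$$

By (F) and (E), with $L=T/C_0$, zero is attainable with some $\alpha_0>0$. The attainable velocities form a symmetric set. They also form an interval, because (10) lets us concatenate two journeys.

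**(G)** *Every $w\in(-B,B)$ is attainable.*

Fix a small $\delta>0$. Let $\psi_T=\psi1_{[-\delta T,0]}$, and let $J$ be the interval of length $\delta T$ centred at $BT$. With probability tending to one, the solution from $\psi$ has mass in $J$ at time $T$. With probability tending to one, the solution from $\psi-\psi_T$ has none, since its front is at most $(B-\delta)T+o(T)$. By subadditivity, the solution from $\psi_T$ has mass in $J$ with probability tending to one. By (B), for every $K$,

$$P_{\psi_T}\big(N(u_{T-1};J^+)\le K\big)\le e^{C(K+1)}P_{\psi_T}(u_T=0\text{ on }J)\longrightarrow0 .$$

Set $T_1=2\delta T/\alpha_0$. Since zero is attainable, for each $\varepsilon$ there is $K$ such that

$$\Pi_{T-1+T_1}(\psi_T,g)\ge1-2\varepsilon$$

for all large $T$ and every $g$ of size at least $K$ in $BT+[-\delta T,\delta T]$.

By duality, the solution $\hat u$ from $g$ vanishes on $[-\delta T,0]$ at time $T-1+T_1$ with probability at most $2\varepsilon$. By (B) again, one time unit earlier it has size at least $K'$ in $[-2\delta T,2\delta T]$, except with probability $2\varepsilon e^{C(K'+1)}$. A further time $T_1$ connects it to any $f$ of size at least $K'$ in $[-\delta T,\delta T]$, except with a probability $\varepsilon'$ that is small for large $K'$.

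Choose $\varepsilon'$ first, then $K'$, then $\varepsilon$, and finally $K$. We have connected $f$ to $g$ with probability arbitrarily close to one, over a distance $BT$, in time $T+2T_1-2$. The windows have width proportional to $T$, with a factor independent of these choices. So $B/(1+4\delta/\alpha_0)$ is attainable. Letting $\delta\to0$ proves (G).

We can now treat the high-density phase, $v<B$. A point fixed in the laboratory has velocity $v$ in the frame of the fluid, and $v$ is attainable. Take $F=1_{[-K,K]}$ with $K$ large, $\ell=\alpha T/3$, and $T$ large.

By (10), a seed in $[-\ell,\ell]$ produces at time $T$ an arbitrarily large size in either laboratory window $\pm2\ell+[-\ell,\ell]$, with probability close to one. By (D), a new seed appears there one time unit later. By (A), the process stays in $(-\kappa\ell,\kappa\ell)$, with $\kappa$ depending only on $\Lambda/\alpha$. Hence the block property holds at $v$, and (E) applies to the system with walls.

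Take $\varepsilon=1/30$ in (E) and (10). A profile of size at least $K$ in $[A,L-A]$ has that property again at time $e^{cL}$ with probability at least $1/2$. Since $\nu_L$ gives such profiles positive weight, iteration yields $\gamma_L\le e^{-cL}$. By (B), for every $K$,

$$\nu_L(N\le K)\le e^{CK}(1-e^{-\gamma_L})\longrightarrow0 .\tag{12}$$

The two boundary layers contribute at most $2A+2$ to the size. Under $\nu_L$, the size in $[A,L-A]$ therefore tends to infinity in probability.

Let $g_L$ be a translate of a fixed compactly supported $g$, at diverging distance from the walls. Equation (3) gives

$$E_{\nu_L}\big[1-e^{-2\langle u,g_L\rangle}\big]=e^{\gamma_Lt}\,E_{\nu_L}\Pi_t(u,g_L).\tag{13}$$

For fixed $s$ and $L\to\infty$, the dual started from $g_L$ does not reach the walls by time $s$, with probability tending to one.

For an upper bound take $t=s$. Then $\Pi_s\le P(\hat u_s\ne0)$, which tends to $1-q(g)$ when $L\to\infty$ and then $s\to\infty$.

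For a lower bound take $t=s+C_0L$, so that $\Pi_t(u,g_L)=E\,\Pi_{C_0L}(u,\hat u_s)$. By (8), in the same double limit $\hat u_s$ has size at least $K$ with probability tending to $1-q(g)$. By (E) and (12), the lower limit of (13) is at least $(1-\varepsilon)(1-q(g))$ for every $\varepsilon$.

Thus $E_{\nu_L}e^{-2\langle u,g_L\rangle}\to q(g)$, which is the Laplace functional of $\mu$. The second-moment bound (9) then gives $E_{\nu_L}m_j\to\rho_*$ for cells far from the walls, and it bounds the contribution of the other cells. Averaging over $j$ proves the first line of (4).

In the low-density phase, $v>B$, the front retreats, and we have to show that the walls cannot stop it. Choose $T\ge1$ with $ER_T^*<vT$. By (A), the displacement of the front has an exponential upper tail, uniformly in the initial profile. So there are $\lambda\in(0,1/2)$ and $z_0<1$ such that, on the line with flow,

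$$E_f\,e^{\lambda R_T}\le z_0\,e^{\lambda r},\tag{14}$$

where $r$ is the right edge of $f$ and $e^{\lambda R}=0$ for the empty state.

With walls, put $U(f)=e^{\lambda\min(r,L-A)}$ and $U(0)=0$, for a large constant $A$. There are three cases.

- *Front in the bulk, $A\le r\le L-A$.* Split $f$ at $r-A/2$. The probability $P_f(R_T>x)$ is subadditive in $f$, and hence so is $E_fe^{\lambda R_T}$. By (A), the left part contributes at most $C_Te^{\lambda(r-A/2)}$. The right part reaches a wall with probability at most $C_Te^{-A/2}$. By (14) and the Cauchy–Schwarz inequality, it contributes at most $(z_0+C_Te^{-A/4})e^{\lambda r}$. For large $A$ we obtain $E_fU(u_T)\le z_1U(f)$ with $z_1<1$.
- *Front near the upstream wall, $r>L-A$.* By (B), applied to the last time unit, $u_T$ vanishes on $[L-A-1,L]$ with probability at least some $\delta_A>0$. On that event $U$ has dropped by a factor $e^{-\lambda}$ from its maximum. The same inequality follows, with a larger $z_1<1$.
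- *Front near the downstream wall, $r<A$.* By (A), $E_fU(u_T)\le C_Te^{\lambda A}$. By (B), the population dies with probability at least some $\delta_A'>0$.

Let $V=U+H\,1_{\{f\ne0\}}$ with $H=2C_Te^{\lambda A}/\delta'_A$. In the third case, $E_fV(u_T)\le(1-\delta_A'/2)V(f)$. In the first two, $U\ge1$ gives $E_fV(u_T)\le\frac{z_1+H}{1+H}V(f)$. Thus $V$ contracts by a factor $z<1$ independent of $L$. Since $V$ is bounded for each $L$, and is at least one on non-zero profiles,

$$\gamma_L\ge T^{-1}\ln(1/z)>0 .$$

A short lifetime forces the mass to lie near the downstream wall. Choose a seed $F$ with $q(F)\le1/2$, and start it on the line. Iterating (14), and using (A) between multiples of $T$, shows that it ever travels a distance $d$ upstream with probability at most $Ce^{-\lambda d}$. By (A), for small $c$ it travels a distance $j$ downstream before time $cj$ with probability at most $Ce^{-j/2}$.

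Hence, for $C\le j\le L-C$, a seed at $j$ survives to time $cj$ in the system with walls with probability at least $1/4$. Together with (D) and (3), this gives

$$c'\,E_{\nu_L}\min(1,m_j)\le P_{\nu_L}(u_{cj}\ne0)=e^{-c\gamma_Lj}.$$

Now use (9) in

$$E_{\nu_L}m_j\le E_{\nu_L}\min(1,m_j)+\big(E_{\nu_L}m_j^2\;\nu_L(m_j>1)\big)^{1/2}.$$

This gives the exponential profile in (5). The remaining cells are bounded in number and are covered by (9). So $E_{\nu_L}M\le C$, which proves the second line of (4).

It remains to show that quasi-stationary states exist. Fix a large $L$. The function $\sup_fP_f(u_t\ne0)$ is submultiplicative, so it is at least $e^{-\gamma t}$, where $\gamma$ is its decay rate. This rate is finite by (D). Let $\beta\uparrow\gamma$, and take constant initial data so large that

$$Z=\int_0^\infty e^{\beta t}P(u_t\ne0)\,dt\longrightarrow\infty .$$

The probability laws $Z^{-1}\int_0^\infty e^{\beta t}P(u_t\in\cdot\,,u_t\neq0)\,dt$ satisfy (3) with rate $\beta$, up to an error $O(1/Z)$ on bounded time intervals. By (C), no weight escapes to infinite mass.

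To rule out escape to zero mass, let $\Phi(y)=y+y\ln(\varepsilon/y)$ for $y\le\varepsilon$, and $\Phi(y)=\varepsilon$ otherwise. The mass has drift at most $\theta M$ and quadratic variation $M\,dt$. Itô's formula for $\Phi(M)$ then gives, from any initial profile,

$$\int_0^1P(0<M_t\le\varepsilon)\,dt\le2(1+\theta)\varepsilon .$$

The laws are therefore tight on the non-zero finite measures. By (6), the transition law depends continuously on the initial measure, so every limit point satisfies (3). Such a limit is carried by continuous profiles, because solutions are continuous at positive times. This completes the proof.

To summarise, the discontinuity observed in [3] is a property of eq. (1) at every noise strength below the DP critical value. In the original units, the phase boundary and the jump of the order parameter are

$$v_c=(Db\Gamma^2)^{1/3}B(\theta),\qquad \Delta m=(\Gamma^4/bD)^{1/3}\rho_*(\theta).\tag{15}$$

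Both are fixed by the system without flow or walls, and the limiting density is independent of $v$ all the way up to $v_c$. Above $v_c$, the quasi-stationary state is localised at the downstream wall on both sides of the spinodal line described in [3]. We have not treated the point $v=v_c$ itself, the way in which the line approaches the DP critical point, or noise linear in the density.

Equation (15) has a direct consequence for populations in rivers or microfluidic channels, where the noise is usually weak. Mueller, Mytnik and Quastel [11] proved the Brunet–Derrida correction [18] to the front speed of eq. (1) on the line. Combined with our theorem, their result gives the washout velocity

$$v_c=\sqrt{Da}\left[2-\frac{\pi^2}{\ln^2\mathcal N}+O\!\left(\frac{\ln\ln\mathcal N}{\ln^3\mathcal N}\right)\right],\qquad \mathcal N=\frac{a^{3/2}D^{1/2}}{b\Gamma^2}\to\infty .$$

Demographic noise therefore lowers the tolerable flow by an amount that vanishes only logarithmically with population size. Within this model, the threshold can be predicted by measuring the invasion speed in still water, while the mean density in a long channel gives no warning that it is being approached.
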